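\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The Limits of Sheaf Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

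\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine the dimensions in which derived moduli spaces of stable sheaves
have virtual fundamental classes. Such classes are known on surfaces, on Fano
varieties up to dimension three, and on Calabi-Yau varieties up to dimension
four. We prove that all three bounds are sharp. In particular, no
deformation invariant count of sheaves on Calabi-Yau varieties of dimension
five or more can be read off from the shifted symplectic moduli space.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Kontsevich's principle of hidden smoothness~\cite{Kon} has two parts. A
singular moduli space should be the truncation of a well-behaved derived
space, and the derived space should supply a virtual fundamental class. For
stable sheaves on a smooth projective variety, the first part holds in every
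dimension. The derived moduli space exists by~\cite{TV}, and Behrend,
Ciocan-Fontanine, Hwang and Rose~\cite{BCHR} approach it through finite
dimensional differential graded Lie algebras and Geometric Invariant Theory.
Its tangent complex at $E$ has cohomology $\Ext^i(E,E)$, $i\geq1$.

The second part is known only in low dimensions. On a surface or a Fano
threefold there are no obstruction spaces beyond $\Ext^2$, and on a
Calabi-Yau threefold the only one is a trace which can be removed. Then
\cite{BF,LT,CK} provide a virtual class, and one obtains Donaldson and
Donaldson-Thomas invariants~\cite{Tho}. On a Calabi-Yau fourfold $\Ext^3$ is
really present. Nevertheless a virtual class exists, given an
orientation~\cite{CL,BJ,OT}; it is built from the shifted symplectic form
of~\cite{PTVV}. Thus the absence of a perfect obstruction theory does not
rule out a virtual class. Shifted symplectic forms exist for Calabi-Yau
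varieties of every dimension, so one has to ask how far the list can be
continued.

We show that it cannot be continued. The properties we require of a virtual
class are listed at the end of this introduction: it should be non-zero on
unobstructed moduli spaces, deformation invariant, and intrinsic to the
derived moduli space.

\begin{mainthm}
There is no virtual class for the derived moduli spaces of stable sheaves on
\begin{enumerate}[label=\textup{(\roman*)}]
\item smooth projective rational varieties of dimension $n$, for any $n\geq3$,
\item Fano varieties of dimension $n$, for any $n\geq4$,
\item Calabi-Yau varieties of dimension $n$, for any $n\geq5$.
\end{enumerate}
This remains true if the class is required only on the locus of slope stable
vector bundles.
\end{mainthm}

Two of the results behind this theorem can be stated without any axioms.

The first is Theorem~\ref{twins}. In each dimension $n\geq5$ we find a
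polarized Calabi-Yau variety with two rigid stable bundles $E$ and $F$, whose
derived endomorphism algebras are quasi-isomorphic. Their components in the
derived moduli space are isomorphic, together with the shifted symplectic
forms. Yet under one and the same deformation of the variety, $E$ becomes a
spherical bundle and $F$ ceases to exist. So $E$ would have to be counted as
$\pm1$, and $F$ as $0$. The same happens on Fano varieties.

The second is Theorem~\ref{divisor}. In each dimension $n\geq3$ we find two
deformation equivalent rational varieties and a Chern character, such that
the entire moduli space is one unobstructed point on the first variety, and
empty on the second. Here no definition of a count can be deformation
invariant, intrinsic or not. This example also excludes a general theory for
non-compact Calabi-Yau varieties of dimension $n\geq5$.

The mechanism is simple. Suppose that $\Ext^1(E,E)=0$, and that $\Ext^2(E,E)$
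and $\Ext^3(E,E)$ have the same dimension. When the variety is deformed,
$\Ext^2$ may receive an obstruction, so that $E$ disappears. It may instead
cancel against $\Ext^3$, so that $E$ survives and becomes unobstructed. The
derived moduli space does not record which of the two will happen. The work
lies in producing both outcomes, with exactly the same derived structure, on
varieties as special as Fano and Calabi-Yau varieties.

The lack of a perfect obstruction theory on general threefolds was pointed
out already in~\cite{LT}, and it is the reason for the hypotheses
in~\cite{Tho}. We know of no earlier proof that every other construction
fails too. Recently Dominguez and Gholampour~\cite{DG} attached virtual cycles
to three-term complexes over an irreducible base, with a view to divisors on
threefolds. Their cycles depend on the generic cohomology of the complex, and
Theorem~\ref{divisor} shows that some such extra input is unavoidable.

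The ingredients of our examples are classical. Extensions of line bundles
which become stable next to a wall are familiar from~\cite{Qin}. Anderson,
Gray, Lukas and Ovrut~\cite{AGLO} used jumping extension groups to build
bundles on Calabi-Yau threefolds which do not follow the deformations of the
threefold. Two incompatible ways of cancelling a three-term complex underlie
Sernesi's obstructed space curve~\cite{Ser}.

The theorem concerns general theories. It does not exclude virtual classes
for particular moduli spaces in higher dimensions. For projective Fano and
Calabi-Yau varieties, it also does not exclude numbers defined by first
deforming the variety to a general one.

Section~1 collects what we need about extensions: their tangent complexes,
their deformations and their stability. Section~2 treats Fano and Calabi-Yau
varieties, and Section~3 rational varieties. In Section~4 we deduce the
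theorem.

\subsubsection*{Virtual classes}

Let $\MM(X,H)$ be the derived moduli scheme of $H$-stable sheaves of positive
dimension on $X$, with the scalar automorphisms removed. We use the derived
structure of~\cite{TV}. (Models built from truncated graded modules have the
correct tangent complex only in a range of degrees, see the introduction
of~\cite{BKS}.) If $X$ is a Calabi-Yau $n$-fold we consider sheaves of
positive rank and fix the determinant~\cite{STV}. This deletes
$\Ext^n(E,E)=\cc$ from the tangent complex, and $\MM(X,H)$ is then
$(2-n)$-shifted symplectic~\cite{PTVV}.

The {\em virtual dimension} is the Euler characteristic of the tangent
complex. A point is {\em unobstructed} if the tangent complex there has no
cohomology except $\Ext^1$. A {\em derived point} is a derived scheme whose
truncation is $\Spec\cc$.

Fix one of the three classes of varieties in the theorem. A {\em virtual
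class} assigns an element $[Z]\in A_d(Z)_\qq$ to every non-empty connected
open $Z\subset\MM(X,H)$ of virtual dimension $d$, for every polarized $(X,H)$
in the class. We require the following.
\begin{enumerate}[label=(V\arabic*)]
\item If $Z$ is unobstructed, then $[Z]\neq0$.
\item Consider a smooth polarized family in the class, over a smooth curve.
Every point of the relative moduli scheme has arbitrarily small open
neighbourhoods $\cZ$, carrying an element of $A_{d+1}(\cZ)_\qq$ whose Gysin
restriction to each connected component $Z$ of each fibre is $\pm[Z]$.
\item Let $Z\simeq U\times W$ and $Z'\simeq U'\times W$, where $U$ and $U'$
are smooth varieties and $W$ is a derived point of virtual dimension zero.
Then $[Z]=0$ if and only if $[Z']=0$.
\end{enumerate}
In the Calabi-Yau case we ask for $[Z]$ only when $d=0$, and we impose (V3)
only when $Z$ and $Z'$ are isomorphic as shifted symplectic schemes.

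Axiom (V3) holds for any class which depends only on the derived scheme and
is compatible with products. For Fano and Calabi-Yau varieties of dimension
$n\geq5$ we use it only when $U$ and $U'$ are points. Since we only ever
distinguish zero from non-zero, signs and orientations play no role.

\subsubsection*{Notation and Conventions}

We work over the complex numbers. Varieties are smooth and, except in
Corollary~\ref{local} and for the factors $U$, $U'$, projective. A projective
Calabi-Yau $n$-fold is simply connected, has trivial canonical bundle, and
satisfies $H^i(\OO)=0$ for $0<i<n$. We put $e_i(E)=\dim\Ext^i(E,E)$. A sheaf
is {\em exceptional} if $\RHom(E,E)=\cc$, and {\em spherical} if
$\RHom(E,E)=\cc\oplus\cc[-n]$.

A {\em family} is a smooth polarized family $\cX\to T$ over a smooth curve
with a base point $0$, with fibres $X_t$. We shrink $T$ around $0$ when
necessary.

\section{Extensions}

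In this section all varieties satisfy $H^1(\OO)=0$.

\subsection{The tangent complex}

\subsubsection*{The filtration}

Consider an extension of vector bundles
\begin{equation}\label{ext}
0\longrightarrow G\longrightarrow E\longrightarrow Q\longrightarrow0\,.
\end{equation}
The complex $\RHom(E,E)$ has a filtration with three graded pieces,
\begin{equation}\label{pieces}
\RHom(G,Q)\,,\qquad\RHom(G,G)\oplus\RHom(Q,Q)\,,\qquad\RHom(Q,G)\,,
\end{equation}
of which the last is a subcomplex. The differentials of the associated
spectral sequence raise the degree by one and go from left to right
in~(\ref{pieces}).

\subsubsection*{Extensions by a line bundle}

Given a line bundle $M$ and a non-zero subspace $V\subset H^1(M)$, let
$E(M,V)$ be the tautological extension
$$0\longrightarrow M\longrightarrow E(M,V)\longrightarrow
\OO\otimes V\longrightarrow0\,.$$
If $H^0(M)=0$, then $E(M,V)$ has no non-zero sections.

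\begin{lem}\label{exts}
Suppose that $H^i(\OO)=0$ for $i>0$, that $H^i(M)=0$ for $i\neq1,2$, and that
$H^i(M^{-1})=0$ for $i\neq2,3$. Let $v=\dim V$. Then $E(M,V)$ has $e_0=1$,
$$e_1=v\big(h^1(M)-v\big)\,,\qquad
e_2=v\big(h^2(M)+h^2(M^{-1})\big)\,,\qquad e_3=v\,h^3(M^{-1})\,,$$
and $e_i=0$ for $i>3$.
\end{lem}
\begin{proof}
The first piece of~(\ref{pieces}) lies in degrees $2,3$, the second is
$\cc\oplus\End V$ in degree $0$, and the third lies in degrees $1,2$. So the
only possible differential is $\cc\oplus\End V\to\Hom\big(V,H^1(M)\big)$. It
is the commutator with the extension class, and its image is $\End V$.
\end{proof}

\subsubsection*{The local structure}

Let $W_m$ be the spectrum of the free graded commutative algebra on
generators $y_1,\ldots,y_m$ of degree $-1$ and $z_1,\ldots,z_m$ of degree
$-2$, with zero differential. It is a derived point of virtual dimension
zero.

\begin{lem}\label{product}
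Suppose that $H^i(\OO)=0$ for $i>0$, and that the classical moduli scheme is
smooth at $E$. Suppose that all sheaves near $E$ have $e_2=e_3=m$ and $e_i=0$
for $i>3$. Then $E$ has a neighbourhood in $\MM(X,H)$ of the form
$U\times W_m$, with $U$ smooth.
\end{lem}
\begin{proof}
By \cite[Theorem~4.1]{BBJ}, a neighbourhood of $E$ is the spectrum of a
differential graded algebra $A$ which is minimal at $E$. This means that
$U=\Spec A^0$ is smooth of dimension $e_1$, and that $A$ is free over $A^0$ on
$e_{i+1}$ generators of degree $-i$, for each $i>0$. Call them $y_k$ and
$z_k$, as above. The functions $dy_k$ cut out a subscheme of $U$ of dimension
$e_1$ at $E$, so they vanish near $E$. Write $dz_k=\sum_l a_{kl}y_l$. At a
point of $U$ we have $e_3=m-\operatorname{rank}(a_{kl})$. Hence the $a_{kl}$
vanish near $E$ as well.
\end{proof}

\subsection{Deformations}

\begin{defn}
Let $\cX\to T$ be a family and $E$ a stable sheaf on $X_0$. We say that $E$
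{\em persists} if the classical relative moduli scheme is smooth over $T$ at
$E$, and all nearby points which do not lie over $0$ are unobstructed. We say
that $E$ {\em disappears} if some neighbourhood of $E$ in the relative moduli
scheme lies set-theoretically over $0$.
\end{defn}

\begin{lem}\label{smooth}
Let $E$ be a stable extension~\textup{(\ref{ext})} on $X_0$, and suppose that
$$\Ext^1(G,Q)=\Ext^1(G,G)=\Ext^1(Q,Q)=0\,.$$
\begin{enumerate}[label=\textup{(\roman*)}]
\item The classical moduli scheme of $X_0$ is smooth at $E$, and all nearby
points are extensions of $Q$ by $G$.
\item Suppose that $G$ and $Q$ extend over a family $\cX\to T$, with
$\dim\Ext^1(Q_t,G_t)$ constant. Then the classical relative moduli scheme is
smooth over $T$ at $E$, and all nearby points are extensions of $Q_t$ by
$G_t$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the following fact. If a morphism from a smooth variety is surjective
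on Zariski tangent spaces at a point, then the target is smooth at the image
point and the morphism is smooth there.

By~(\ref{pieces}), the map $\Ext^1(Q,G)\to\Ext^1(E,E)$ is onto. It is the
Kodaira-Spencer map of the family of all extensions, and (i) follows. In
case~(ii), the spaces $\Ext^1(Q_t,G_t)$ form a vector bundle over $T$, by
Grauert's theorem. For $T$ affine its total space carries a tautological
family of extensions. Near $E$ we obtain a $T$-morphism from this total space
to the relative moduli scheme. It is surjective on the tangent spaces of the
fibres, and its source is smooth over $T$. So it is surjective on tangent
spaces, and (ii) follows.
\end{proof}

\begin{lem}\label{vanish}
Let $N$ and $L$ be line bundles on a family $\cX\to T$, such that
$\Ext^1(L_t,N_t)=0$ for $t\neq0$. Let $F$ be a stable bundle on $X_0$ which
contains $N_0$ as a subbundle, and put $\bar F=F/N_0$. Suppose that
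$$\Hom(L_0,\bar F)\neq0\,,\qquad
\Hom(L_0,F)=\Ext^1(L_0,\bar F)=\Ext^1(N_0,\bar F)=0\,.$$
Then $F$ disappears.
\end{lem}
\begin{proof}
Otherwise, after a non-constant base change of smooth pointed curves, $F$
extends to a family of bundles $F_t$. Since $\Ext^1(N_0,F)=0$, the inclusion
of $N_0$ extends to a family of subbundles $N_t\subset F_t$, with quotients
$\bar F_t$. Since $\Ext^1(L_0,\bar F)=0$, a non-zero map $L_0\to\bar F$
extends to non-zero maps $L_t\to\bar F_t$. For $t\neq0$ these lift to $F_t$.
By semicontinuity $\Hom(L_0,F)\neq0$, a contradiction.
\end{proof}

\subsection{Stability}

For a real ample class $H$ on a variety of dimension $n$, we normalize
degrees by
$$\deg_HL=n\,\frac{c_1(L)\cdot H^{n-1}}{H^n}\,,$$
and write $\mu_H$ for the corresponding slope. This degree is unchanged when
$L$ and $H$ are pulled back along a finite cover. On a product we have
$$\deg_{H+H'}(L\boxtimes L')=\deg_HL+\deg_{H'}L'\,.$$
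Rescaling $H'$ multiplies the second term by an arbitrary positive number.

\begin{lem}\label{stable}
Let $E$ have a filtration by subbundles $E_0\subset\ldots\subset E_r=E$,
whose successive quotients are line bundles $N_0=E_0,N_1,\ldots,N_r$. Suppose
that $\Hom(N_i,E)=0$ for $i>0$, and that all $N_i$ have degree zero for a
real ample class $H_0$. Then $E$ is slope stable for every $H$ sufficiently
close to $H_0$ which satisfies
\begin{equation}\label{side}
\deg_HN_i>\mu_H(E)\qquad\text{for all $i>0$}\,.
\end{equation}
\end{lem}
\begin{proof}
Let $0\neq F\subsetneq E$ be saturated. Put $F_i=F\cap E_i$ and $F_{-1}=0$,
and let $I$ be the set of $i$ with $F_i\neq F_{i-1}$. For $i\in I$, the
subsheaf $F_i/F_{i-1}$ of $N_i$ has determinant $N_i(-D_i)$, with $D_i$
effective.

Fix an ample integral class $A$ and $\epsilon>0$ such that $H-\epsilon A$ is
ample for all $H$ near $H_0$. Then $D\cdot H^{n-1}\geq\epsilon^{n-1}$ for
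every non-zero effective divisor $D$, whereas the degrees of the $N_i$ tend
to zero as $H\to H_0$. Hence, in a neighbourhood of $H_0$ independent of $F$,
we have $\mu_H(F)<\mu_H(E)$ as soon as some $D_i$ is non-zero.

Suppose that all $D_i$ vanish, and let $i$ be the least element of $I$. The
sheaf $F_i$ is saturated of rank one in $E$, so it is a line bundle, and
therefore isomorphic to $N_i$. This forces $i=0$. Thus
$\det(E/F)=\bigotimes_{i\notin I}N_i$ involves only indices $i>0$, and
(\ref{side}) gives $\mu_H(E/F)>\mu_H(E)$.
\end{proof}

Condition~(\ref{side}) is open, so if real classes close to $H_0$ satisfy it,
then so do rational ones. For $E(M,V)$ it says that $\deg_HM<0$.

\section{Fano and Calabi-Yau varieties}

\subsection{Verra threefolds}\label{verra}

A {\em Verra threefold}~\cite{Ver} is a smooth divisor
$B\subset\pp^2\times\pp^2$ of bidegree $(2,2)$. It is Fano, with
$K_B=\OO(-1,-1)$. Its equation is an element of
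$H^0(\OO(2))\otimes H^0(\OO(2))$, that is, a $6\times6$ matrix. We call the
corank $j$ of this matrix the {\em corank} of $B$.

Every corank $j\leq3$ occurs. Indeed, choose a base point free space of
conics of dimension $6-j$ on each factor. A general element of the tensor
product has corank $j$, and defines a smooth divisor by Bertini's theorem. A
general pencil through $B$ gives a family $B_t$ with $B_0=B$ and corank zero
for $t\neq0$.

\begin{lem}\label{table}
On a Verra threefold of corank $j$, the dimensions of the cohomology groups
of the following line bundles are as shown. The same holds with the two
factors exchanged.
$$\begin{array}{c|cccc}
 & h^0&h^1&h^2&h^3\\\hline
\OO(-3,2)&0&j&j&0\\
\OO(3,-2)&0&9&0&0\\
\OO(-1,3)&0&3&0&0\\
\OO(1,-3)&0&0&3&0\\
\OO(-2,-1)&0&0&0&3
\end{array}$$
\end{lem}
\begin{proof}
Resolve $\OO_B(a,b)$ by $\OO(a-2,b-2)\to\OO(a,b)$ on $\pp^2\times\pp^2$. In
the first row both terms have only $H^2$, of dimension $6$. By Serre duality
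on the first factor, the map
$H^2\big(\OO(-5,0)\big)\to H^2\big(\OO(-3,2)\big)$ is the matrix of the
equation. In each of the other rows one of the two terms is acyclic. The
remaining terms are $\OO(1,-4)$, $\OO(-3,1)$, $\OO(1,-3)$ and $\OO(-4,-3)$,
with $h^2=9$, $h^2=3$, $h^2=3$ and $h^4=3$, respectively.
\end{proof}

Let $\delta_1$ and $\delta_2$ be the degrees of $\OO(1,0)$ and $\OO(0,1)$ for
the polarization $\OO(x,y)$, where $x,y>0$. We have
$$\frac{\delta_2}{\delta_1}=\frac{x^2+2xy}{2xy+y^2}\,,$$
which increases strictly from $0$ to $\infty$ with $x/y$. So
$(x,y)\mapsto(\delta_1,\delta_2)$ is a homeomorphism of the open positive
quadrant, and we may specify a real polarization by $(\delta_1,\delta_2)$.

\subsection{Two rigid bundles}

\begin{thm}\label{twins}
Let $n\geq5$. There are a family $\cX\to T$ of Calabi-Yau $n$-folds and slope
stable bundles $E$ and $F$ on $X_0$, of ranks $28$ and $10$, with the
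following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The differential graded algebras $\RHom(E,E)$ and $\RHom(F,F)$ are
quasi-isomorphic.
\item The components of $E$ and $F$ in $\MM(X_0,H)$ are derived points of
virtual dimension zero, and they are isomorphic as $(2-n)$-shifted symplectic
schemes.
\item The bundle $E$ persists and becomes spherical, and $F$ disappears.
\end{enumerate}
The same holds for a family of Fano $n$-folds, with `exceptional' in place of
`spherical' and without the symplectic forms.
\end{thm}

The proof occupies the rest of this subsection. We begin with the Fano case,
and then pass to a double cover.

\subsubsection*{The Fano family}

Let $S$ be the blow-up of $\pp^2$ at three non-collinear points, with line
class $\ell$ and exceptional curves $C_1,C_2,C_3$. Put
$$w_1=\OO(\ell+C_1+C_2+C_3)\,,\qquad w_2=\OO(3\ell-C_1)\,.$$
Pushing forward to $\pp^2$, we see that each of $w_1^{\pm1}$, $w_2^{\pm1}$ has
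cohomology in one degree only:
$$h^0(w_1)=3\,,\qquad h^1(w_1^{-1})=3\,,\qquad
h^0(w_2)=9\,,\qquad h^2(w_2^{-1})=1\,.$$
Let $B_t$ be a family of Verra threefolds of corank $j=1$ for $t=0$ and $j=0$
otherwise. On the Fano $n$-folds $Y_t=B_t\times S\times\pp^{n-5}$ consider
$$M_1=\OO(3,-2)\boxtimes w_1\,,\qquad M_2=\OO(2,-3)\boxtimes w_2\,,$$
both trivial along the last factor. By Lemma~\ref{table} and the K\"unneth
formula, all of their cohomology is given by
\begin{equation}\label{big}
\begin{array}{c|ccc}
&h^1&h^2&h^3\\\hline
M_1&27&0&0\\
M_1^{-1}&0&3j&3j\\
M_2&9j&9j&0\\
M_2^{-1}&0&0&9
\end{array}
\end{equation}
On $Y_0$ we define
$$E=E\big(M_1,H^1(M_1)\big)\,,\qquad F=E\big(M_2,H^1(M_2)\big)\,.$$
Since $27\cdot3=9\cdot9$, Lemma~\ref{exts} gives the same answer for both:
\begin{equation}\label{81}
(e_0,e_1,e_2,e_3)=(1,0,81,81)\,,\qquad e_i=0\quad\text{for $i>3$}\,.
\end{equation}

\subsubsection*{The polarization}

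The class $7\ell-C_1-C_2-C_3=4\ell-K_S$ is ample. Its intersection numbers
with $w_1$ and $w_2$ are $10$ and $20$. Polarize $S$ by a multiple of it, so
that $\deg w_1=\sigma$ and $\deg w_2=2\sigma$. Then
$$\deg M_1=3\delta_1-2\delta_2+\sigma\,,\qquad
\deg M_2=2\delta_1-3\delta_2+2\sigma\,.$$
Both degrees vanish at $(\delta_1,\delta_2,\sigma)=(1,4,5)$, and both become
negative when $\sigma$ is decreased. By Lemma~\ref{stable}, there is a
polarization $H$ for which $E$ and $F$ are both slope stable. It extends over
the family.

\subsubsection*{Proof in the Fano case}

Put $\Lambda=\Ext^\ast_{Y_0}(E,E)$. On a strictly unital minimal
$A_\infty$-model, the product $m_k$ of $k\geq2$ elements of positive degree
has degree at least $2k+2-k\geq4$. So it vanishes by~(\ref{81}). Thus
$\RHom(E,E)$ is formal, and the positive part of $\Lambda$ has square zero.
The same applies to $F$, which proves~(i). By Lemma~\ref{product}, both
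components are isomorphic to $W_{81}$, which proves~(ii).

The number $h^1(M_1)$ is constant in the family, so Lemma~\ref{smooth}(ii)
applies to $E$. For $t\neq0$ the bundle $E\big(M_1,H^1(M_1)\big)$ is
exceptional, by Lemma~\ref{exts} and~(\ref{big}). Hence $E$ persists. On the
other hand $H^1(M_2)=0$ for $t\neq0$. Lemma~\ref{vanish}, with $N=M_2$,
$L=\OO$ and $\bar F=\OO^9$, shows that $F$ disappears.\qed

\subsubsection*{The double cover}

The bundle $K_{Y_t}^{-2}$ is the restriction of a very ample bundle on
$\pp^2\times\pp^2\times S\times\pp^{n-5}$. A general section of the latter
cuts out smooth divisors in $Y_t$ for $t$ near $0$. Let $\pi:X_t\to Y_t$ be
the double covers branched along them, so that
$\pi_\ast\OO=\OO\oplus K_{Y_t}$. Then $K_{X_t}$ is trivial, and
$H^i(\OO_{X_t})=0$ for $0<i<n$. The branch divisor is an ample divisor in
both $X_t$ and $Y_t$, so $X_t$ is simply connected by the Lefschetz theorem.
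Thus the $X_t$ are Calabi-Yau.

For bundles $P$, $P'$ on $Y_t$, Serre duality gives
\begin{equation}\label{cover}
\Ext^i_{X_t}(\pi^\ast P,\pi^\ast P')=
\Ext^i_{Y_t}(P,P')\oplus\Ext^{n-i}_{Y_t}(P',P)^\ast\,.
\end{equation}
The line bundles in~(\ref{big}) have no cohomology above degree $3$, and
$n-1\geq4$. So their $H^0$ and $H^1$ do not change under $\pi^\ast$.
Lemmas~\ref{smooth}, \ref{vanish} and~\ref{stable} used only these groups and
the degrees. Hence $\pi^\ast E$ and $\pi^\ast F$ are slope stable for
$\pi^\ast H$, if $H$ is chosen close enough to the wall, and $\pi^\ast F$
disappears. Moreover the relative moduli scheme is \'etale over $T$ at
$\pi^\ast E$. By~(\ref{cover}), the pullback of an exceptional bundle is
spherical, so $\pi^\ast E$ persists. This proves~(iii) for $\pi^\ast E$ and
$\pi^\ast F$.

\subsubsection*{Proof in the Calabi-Yau case}

It remains to prove (i) and~(ii). Let $A$ be the Dolbeault algebra of the
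endomorphism bundle of $\pi^\ast E$. The covering involution acts on $A$, and
decomposes its cohomology as $\Lambda\oplus\Lambda'$. The anti-invariant part
$\Lambda'$ is the bimodule $\Lambda^\ast[-n]$, which lies in degrees $n-3$,
$n-2$ and $n$. A product of two elements of $\Lambda'$ is an element of
$\Lambda$ of degree at least $4$, hence zero. So $H^\ast(A)$ is the trivial
square zero extension of $\Lambda$ by $\Lambda^\ast[-n]$. In particular, it
is graded commutative.

We claim that $A$ is formal. Let $\tau(a)=\int\tr(a)\wedge\Omega$, where
$\Omega$ is a holomorphic volume form. Choose a graded space of cocycles
$\cH\subset A$ which represents the cohomology and is preserved by the
involution. The pairing $\tau(ab)$ is non-degenerate on $\cH$. Therefore
$A=\cH\oplus\cH^\perp$, and $\cH^\perp$ is an acyclic subcomplex. Choose an
equivariant contraction $h$ of $\cH^\perp$ with $h^2=0$, and extend it by
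zero on $\cH$. Homotopy transfer~\cite{Mer} yields a strictly unital,
equivariant $A_\infty$-structure on $\cH$.

Let $a_1,\ldots,a_k$ be homogeneous elements of $\Lambda$ or $\Lambda'$ of
positive degree, with $k\geq3$. Then $m_k(a_1,\ldots,a_k)$ has degree
$$2+\sum_i(|a_i|-1)\geq5\,.$$
If it is invariant, it therefore vanishes. If it is anti-invariant, then some
$a_i$ lies in $\Lambda'$, and the degree is at least $2+(n-4)+(k-1)=n+k-3$.
This leaves only $k=3$ and degree $n$, where cohomology is detected by
$\tau$. But
$$\tau\big(m_3(a,b,c)\big)=\pm\tau\big(h(ab)\,c\big)\pm\tau\big(a\,h(bc)\big)=0\,,$$
because $h$ takes values in $\cH^\perp$. This proves the claim. The same
argument applies to $\pi^\ast F$, whose algebra $\Lambda$ is isomorphic to
that of $\pi^\ast E$. This gives~(i).

The component of $\pi^\ast E$ is a derived point of virtual dimension zero,
by (\ref{81}) and~(\ref{cover}). It is governed by the differential graded
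Lie algebra $A_0\subset A$ of trace-free forms. Since $A$ is formal with
graded commutative cohomology, it is $L_\infty$-quasi-isomorphic to the
abelian Lie algebra $H^\ast(A)$. The composition
$A_0\to A\to H^\ast(A)\to H^\ast(A_0)$ shows that $A_0$ is quasi-isomorphic to
an abelian Lie algebra too. So the component is the spectrum of a free graded
commutative algebra with zero differential.

The Darboux theorem \cite[Theorem~5.18]{BBJ} presents a derived scheme with a
negatively shifted symplectic form, near any point, by an algebra which is
minimal at that point and on which the form is standard. Here the degree zero
part of this algebra is $\cc$. Its differential vanishes, by uniqueness of
minimal models. The standard form then has constant coefficients, and up to
isomorphism it depends only on the number of generators in each degree. These
numbers agree for $\pi^\ast E$ and $\pi^\ast F$, which proves~(ii).\qed

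\begin{rmk}
Formula~(\ref{cover}) shows where $n\geq5$ is needed. For $n=4$, the dual of
$\Ext^3_Y(E,E)$ becomes part of the tangent space on the double cover, and
the bundle is no longer rigid.
\end{rmk}

\subsection{Fano fourfolds}

In dimension four we use moduli spaces of positive dimension.

\begin{prop}\label{four}
There are two families of Fano fourfolds, with slope stable bundles $E$ and
$F$ on their central fibres, such that $E$ persists and $F$ disappears, and
such that $E$ and $F$ have neighbourhoods $U\times W_m$ and $U'\times W_m$,
with $U$, $U'$ smooth and the same $m$.
\end{prop}
\begin{proof}
Both families have the form $B_t\times\pp^1$, with $B_t$ of corank zero for
$t\neq0$. Let $\sigma$ be the degree of $\OO_{\pp^1}(1)$.

We construct $F$ first. Take $B_0$ of corank $3$, and put
$$L_1=\OO(3,-2,-1)\,,\qquad L_2=\OO(1,-3,0)\,.$$
The bundles $L_1$ and $L_1L_2^{-1}$ have degree $-1$ on $\pp^1$, so they are
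acyclic. By Lemma~\ref{table}, the remaining cohomology on the central fibre
is
$$h^1(L_1^{-1})=h^2(L_1^{-1})=6\,,\quad h^1(L_2^{-1})=3\,,\quad
h^2(L_2)=3\,,\quad h^3(L_2L_1^{-1})=6\,.$$
A line in $H^1(L_1^{-1})$ and a plane in $H^1(L_2^{-1})$ define an extension
$$0\longrightarrow\OO\longrightarrow F\longrightarrow
L_1\oplus L_2^{\oplus2}\longrightarrow0$$
with $\Hom(L_i,F)=0$. We have $\deg L_1=3\delta_1-2\delta_2-\sigma$ and
$\deg L_2=\delta_1-3\delta_2$. For
$(\delta_1,\delta_2,\sigma)=(3+\epsilon,1,7+2\epsilon)$ both degrees equal
$\epsilon$. By Lemma~\ref{stable}, $F$ is slope stable for small
$\epsilon>0$, and hence for a nearby rational polarization.

The three pieces of~(\ref{pieces}) have the following dimensions in degrees
$0,1,2,3$, and vanish in higher degrees:
$$(0,0,6,0)\,,\qquad(6,0,0,12)\,,\qquad(0,12,6,0)\,.$$
The only differential which involves degrees $2$ and $3$ goes from the first
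piece to the second. So $e_2(F)=e_3(F)=m$, for some $m$ with
$6\leq m\leq12$. Choose the line and the plane so that $m$ is minimal. By
Lemma~\ref{smooth}(i) and semicontinuity, the classical moduli scheme is
smooth at $F$, and $m$ is constant near $F$. Lemma~\ref{product} gives a
neighbourhood $U'\times W_m$. As $H^1(L_1^{-1})=0$ for $t\neq0$,
Lemma~\ref{vanish} with $N=\OO$ and $L=L_1$ shows that $F$ disappears.

To construct $E$, take $B_0$ of corank $1$ and $M=\OO(3,-2,2)$. Then $M$ has
only $h^1=27$, and $M^{-1}$ has only $h^2=h^3=j$. Put $E=E(M,V)$, where
$\dim V=m$. The degree $3\delta_1-2\delta_2+2\sigma$ of $M$ vanishes at
$(2,4,1)$ and becomes negative when $\sigma$ decreases. So $E$ is slope stable
for a suitable polarization. By Lemma~\ref{exts}, all bundles of this form
have $e_2=e_3=mj$. By Lemmas~\ref{smooth} and~\ref{product}, $E$ persists and
has a neighbourhood $U\times W_m$.
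\end{proof}

\section{Rational varieties}

\subsection{A divisor which disappears}

So far we have compared two different sheaves. If the canonical bundle is
unrestricted, a single sheaf can persist in one deformation and disappear in
another.

\begin{thm}\label{divisor}
Let $n\geq3$. There are two families $X_t$ and $X'_s$ of rational $n$-folds,
with the same polarized central fibre, and a Chern character $v$, such that
the following holds for all polarizations of the fibres.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $t$ there is exactly one semistable sheaf of class $v$ on
$X_t$. It is stable, and for $t\neq0$ it is exceptional.
\item For $s\neq0$ there is no coherent sheaf of class $v$ on $X'_s$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $S_t$ be the blow-up of $\pp^2$ at $(1:0:0)$, $(0:1:0)$ and $(1:1:t)$.
These points are collinear exactly when $t=0$. Put $C=\ell-C_1-C_2-C_3$. The
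bundle $\OO(C)$ is acyclic for $t\neq0$, and has only $h^0=h^1=1$ for $t=0$.
By Serre duality, $N=\OO(K_{S_t}-C)$ is acyclic for $t\neq0$, and has only
$h^1=h^2=1$ for $t=0$. We pull $N$ back to $R_t=S_t\times\pp^{n-3}$.

Choose a non-zero $\eta\in H^1(R_0,N)$, and let
$0\to N\to P_s\to\OO\to0$ be the extension on $R_0$ with class $s\eta$. Using
projective bundles of rank one quotients, put
$$X_t=\pp_{R_t}(\OO\oplus N)\,,\qquad X'_s=\pp_{R_0}(P_s)\,.$$
Then $X_0=X'_0$, and every line bundle on this variety extends over both
families. Let $L$ be the tautological quotient, and
$v=1-\ch(L^{-1})$.

A sheaf of class $v$ is a torsion sheaf. Line bundles on these varieties are
determined by their rational Chern classes, so the divisorial support of the
sheaf, counted with multiplicities, is a member of $|L|$. For $s\neq0$ we
have $H^0(X'_s,L)=H^0(P_s)=0$. This proves~(ii).

On $X_t$ we have $H^0(L)=H^0(\OO\oplus N)=\cc$. The only member of $|L|$ is
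the section $D=\pp(N)\cong R_t$, whose normal bundle is $N$. Hence a pure
sheaf of class $v$ is a torsion-free sheaf of rank one on $D$. Pushforward
from the cohomology of $D$ to that of $X_t$ is injective, because $D$ is a
section. By Riemann-Roch, our sheaf has Chern character $1$ on $D$, and so it
is $\OO_D$. This sheaf is stable, since $D$ is integral. Finally, the
resolution $\OO(-D)\to\OO$ gives
$$\RHom(\OO_D,\OO_D)=R\Gamma(\OO_{R_t})\oplus R\Gamma(N)[-1]\,,$$
which is $\cc$ for $t\neq0$.
\end{proof}

\begin{cor}\label{local}
Let $n\geq5$. There are two deformation equivalent quasi-projective
$n$-folds with trivial canonical bundle, and a class of compactly supported
sheaves, whose moduli space consists of one spherical sheaf on the first
variety and is empty on the second. All moduli spaces met along the
deformation are proper.
\end{cor}
\begin{proof}
Take the varieties of Theorem~\ref{divisor} in dimension $n-1$, and pass to
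the total spaces of their canonical bundles. Consider compactly supported
sheaves whose pushforward to the base has class $v$. Over $X'_s$, $s\neq0$,
there are none. Over $X_t$, a pure sheaf of this kind is given by $\OO_D$
together with a map $\OO_D\to\OO_D\otimes K_{X_t}$. This map vanishes, because
$K_{X_t}|_D$ has negative degree on the factor $\pp^{n-4}$. So the only such
sheaf is $\OO_D$ on the zero section. Its $i$-th self-extension group is
$\Ext^i_{X_t}(\OO_D,\OO_D)\oplus\Ext^{n-i}_{X_t}(\OO_D,\OO_D)^\ast$, so it is
spherical for $t\neq0$.
\end{proof}

\subsection{Vector bundles}

The sheaves in Theorem~\ref{divisor} have rank zero. Restricting attention to
vector bundles does not help.

\begin{prop}\label{three}
Let $n\geq3$. There is a family of rational $n$-folds, with bundles $E$ and
$F$ of ranks $2$ and $3$ on the central fibre, each slope stable for some
polarization, such that $E$ persists and $F$ disappears. They have
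neighbourhoods $U\times W_1$ and $U'\times W_1$, with $U$ and $U'$ smooth.
\end{prop}
\begin{proof}
Choose $21$ points of the grid $\{0,\ldots,4\}^2\subset\pp^2$, of which the
first three are collinear. Let $S_0$ be their blow-up, and let $S_t$ be
obtained by moving the third point off the line. Write $K$ for the canonical
class and $C=\ell-C_1-C_2-C_3$. Then $K^2=-12$, $C^2=-2$ and $K\cdot C=0$.

Put $h_d=d\ell-\sum C_i$. The grid is the base locus of a pencil of quintics,
so $h_5$ is nef on $S_0$. By Nakai's criterion $h_d$ is ample for $d>5$. We
have
$$K\cdot h_d=21-3d\,,\qquad C\cdot h_d=d-3\,.$$
Let $\kappa$ and $\gamma$ be the degrees of $K$ and $C$. Then
$\kappa=\gamma>0$ for $d=6$, and $\kappa>\gamma>0$ for $5<d<6$.

We need the following cohomology on $S_0$.
$$\begin{array}{c|ccc}
&h^0&h^1&h^2\\\hline
C&1&1&0\\
K-C&0&1&1\\
-C,\ K+C&0&0&0\\
K&0&0&1\\
-K&0&11&0\\
-K\pm C&0&12&0
\end{array}$$
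The first four rows follow by pushing forward to $\pp^2$ and by Serre
duality. In the last two rows $h^0=0$, because the degree is negative for
$5<d<6$. Also $h^2=0$, because the Serre dual classes are negative on $\ell$.
Then $h^1$ is given by Riemann-Roch. For $t\neq0$ the first two rows become
zero, and the others are unchanged.

We work on $S_t\times\pp^1\times\pp^{n-3}$, with line bundles trivial along
the last factor. Let $\sigma$ be the degree of $\OO_{\pp^1}(1)$.

Put $M=\OO(C-K)\boxtimes\OO(2)$. It has only $h^1=36$. Its inverse has only
$h^2=h^3=1$ for $t=0$, and is acyclic otherwise. Let $E=E(M,V)$, with
$\dim V=1$. For $5<d<6$, the degree $\gamma-\kappa+2\sigma$ of $M$ vanishes
for a suitable $\sigma$, and becomes negative when $\sigma$ decreases. By
Lemmas~\ref{stable}, \ref{exts}, \ref{smooth} and~\ref{product}, the bundle
$E$ is slope stable for a suitable polarization, persists, and has a
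neighbourhood $U\times W_1$.

Now put $L_1=\OO(-C)\boxtimes\OO(2)$ and $L_2=\OO(K)\boxtimes\OO(-2)$. The
bundles $L_1$ and $L_2L_1^{-1}$ are acyclic. The remaining cohomology on the
central fibre is
$$h^1(L_1^{-1})=h^2(L_1^{-1})=1\,,\quad h^3(L_2)=1\,,\quad
h^1(L_2^{-1})=33\,,\quad h^1(L_1L_2^{-1})=60\,.$$
Let $G$ be the non-split extension of $L_1$ by $\OO$. It is a twist of
$E\big(L_1^{-1},H^1(L_1^{-1})\big)$, so $\RHom(G,G)=\cc\oplus\cc[-2]$ by
Lemma~\ref{exts}. Let $F$ be any non-split extension of $L_2$ by $G$. The
pieces of~(\ref{pieces}) are
$$\cc[-3]\,,\qquad\cc^2\oplus\cc[-2]\,,\qquad\cc^{93}[-1]\,.$$
Hence $e_2(F)=e_3(F)=1$, and $e_i(F)=0$ for $i>3$.

Since both extensions are non-split, $\Hom(L_i,F)=0$. Choose
$2\sigma=(\kappa+\gamma)/2$. Then $L_1$ and $L_2$ both have degree
$(\kappa-\gamma)/2$, which is zero for $d=6$ and positive for $d<6$. By
Lemma~\ref{stable}, $F$ is slope stable for a suitable polarization. By
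Lemmas~\ref{smooth}(i) and~\ref{product}, it has a neighbourhood
$U'\times W_1$.

Finally, $\bar F=F/\OO$ is an extension of $L_2$ by $L_1$, so
$H^1(\bar F)=\Ext^1(L_1,\bar F)=0$. For $t\neq0$ we have $H^1(L_1^{-1})=0$.
Lemma~\ref{vanish}, with $N=\OO$ and $L=L_1$, shows that $F$ disappears.
\end{proof}

\section{Non-existence of virtual classes}

We now deduce the theorem of the introduction. Fix one of its three classes
of varieties, and suppose that a virtual class has been given.

\begin{lem}\label{mult}
Let $E$ be a stable sheaf on the central fibre of a family in this class.
Suppose that it has a neighbourhood $U\times W$ in $\MM(X_0,H)$, where $U$ is
smooth and connected, and $W$ is a derived point of virtual dimension zero.
After shrinking $U$, we have $[U\times W]\neq0$ if $E$ persists, and
$[U\times W]=0$ if $E$ disappears.
\end{lem}
\begin{proof}
The virtual dimension is $d=\dim U$. Take a small neighbourhood $\cZ$ of $E$
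in the relative moduli scheme, with a class $\xi\in A_{d+1}(\cZ)_\qq$ as
in~(V2). Replace $U$ by the component of the central fibre of $\cZ$ which
contains $E$.

If $E$ persists, we may assume that $\cZ$ is connected and smooth over $T$ of
relative dimension $d$, and that its fibres over $t\neq0$ are unobstructed.
Then $\xi$ is $c$ times the fundamental class, for some $c\in\qq$, and so is
its restriction to each fibre. By (V1), applied to a fibre over $t\neq0$, we
have $c\neq0$. Hence $[U\times W]\neq0$.

If $E$ disappears, we may assume that $\cZ$ lies over $0$. Then $\dim\cZ=d$,
so $\xi=0$ and $[U\times W]=0$.
\end{proof}

\begin{cor}
There is no virtual class on rational $n$-folds for $n\geq3$, on Fano
$n$-folds for $n\geq4$, or on Calabi-Yau $n$-folds for $n\geq5$, even on the
locus of slope stable vector bundles.
\end{cor}
\begin{proof}
In each case we have found a slope stable bundle which persists and one which
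disappears, with neighbourhoods $U\times W$ and $U'\times W$ for the same
derived point $W$. For rational varieties this is Proposition~\ref{three},
and for Fano fourfolds it is Proposition~\ref{four}. For Fano and Calabi-Yau
varieties of dimension $n\geq5$ it is Theorem~\ref{twins}. There $U$ and $U'$
are points, and in the Calabi-Yau case the symplectic forms correspond. In
every case Lemma~\ref{mult} contradicts~(V3).
\end{proof}

\end{document}
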